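\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\Ch{\widehat{\mathbb{C}}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathbb{D}}
\newcommand\Z{\mathbb{Z}}
\newcommand\X{\mathcal{X}}
\newcommand\eps{\varepsilon}
\newcommand\inte{\operatorname{int}}
\newcommand\re{\operatorname{Re}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The number of components of $I(f)$]{On the number of components of the escaping set in the plane and the punctured plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
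Let $f$ be a transcendental entire function or a transcendental self-map of $\C^*=\C\setminus\{0\}$. We prove that if the escaping set $I(f)$ is disconnected, then it has continuum many unbounded components. This confirms a conjecture of Rippon and Stallard, and answers a question of Evdoridou, Mart\'i-Pete and Sixsmith.

In contrast, we give an explicit self-map of $\C^*$ for which the set of points that escape to $\infty$ has countably infinitely many components. The fast escaping set of a lift of this map also has countably infinitely many components, which disproves the corresponding conjecture of Rippon and Stallard for that set.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $S$ denotes either $\C$ or $\C^*:=\C\setminus\{0\}$. A holomorphic map $f:S\to S$ is a \emph{transcendental self-map of $S$} if it has an essential singularity at each point of $\Ch\setminus S$. For $S=\C$ these are the transcendental entire functions. We write $F(f)$ and $J(f)$ for the Fatou and Julia sets of $f$; see \cite{Ber} for background. Put $\|z\|:=|z|$ if $S=\C$, and $\|z\|:=\max\{|z|,1/|z|\}$ if $S=\C^*$. A subset of $S$ is called \emph{bounded} if $\|\cdot\|$ is bounded on it, and the \emph{escaping set} of $f$ is
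\[
I(f):=\{z\in S:\|f^n(z)\|\to\infty\text{ as }n\to\infty\}.
\]

The general study of this set for entire functions began with Eremenko \cite{Ere}. His conjecture that every component of $I(f)$ is unbounded was disproved by Mart\'i-Pete, Rempe and Waterman \cite{MRW}; see \cite{BR} for a survey. Concerning the number of components, Rippon and Stallard showed that a disconnected escaping set has infinitely many components \cite{RS11}, and indeed infinitely many unbounded ones \cite[Theorem~1.3]{RS18}. A disconnected Julia set has uncountably many components \cite{BD00}, and they conjectured in \cite{RS19} that the same holds for $I(f)$. In support of this, they proved that if $I(f)$ is disconnected and $D$ is an open disc meeting $J(f)$, then $I(f)\setminus D$ has uncountably many unbounded components. This leaves open the possibility that these components join up inside $D$.

For $S=\C^*$, the basic properties of $I(f)$ were established by Mart\'i-Pete \cite{MP}. Evdoridou, Mart\'i-Pete and Sixsmith \cite[Theorem~1.1]{EMS} then proved that a disconnected escaping set has infinitely many components, and left open whether there must be uncountably many. Our main result settles the problem in both settings.

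\begin{theorem}\label{thm:main}
Let $f$ be a transcendental self-map of $\C$ or $\C^*$. If $I(f)$ is disconnected, then every open set that meets $J(f)$ meets $2^{\aleph_0}$ unbounded components of $I(f)$.
\end{theorem}

No subset of the plane has more than $2^{\aleph_0}$ components, so $I(f)$ has either one component or exactly $2^{\aleph_0}$. Together with \cite[Theorem~1.2]{EMS}, this shows that every transcendental self-map of $\C^*$ is of one of the following types:
\begin{enumerate}
\item[(I1)] both $I(f)$ and $I(f)\cup\{0,\infty\}$ are connected;
\item[(I2)] $I(f)$ has $2^{\aleph_0}$ components, and $I(f)\cup\{0,\infty\}$ has one;
\item[(I3)] $I(f)$ has $2^{\aleph_0}$ components, and $I(f)\cup\{0,\infty\}$ has two.
\end{enumerate}
All three occur \cite[Section~4]{EMS}, and the list now matches the one obtained for $J(f)$ by Baker and Dom\'inguez \cite{BD98}.

The method also applies to the escaping points in the Julia set.

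\begin{theorem}\label{thm:IJ}
Let $f$ be a transcendental self-map of $\C^*$, or a transcendental entire function with no multiply connected Fatou components. Then $I(f)\cap J(f)$ is either connected or has $2^{\aleph_0}$ unbounded components.
\end{theorem}

\begin{remark}
For the remaining entire functions, $I(f)\cap J(f)$ has uncountably many components, all of them bounded \cite{RS19}.
\end{remark}

To prove these theorems, we split the set into two relatively open parts, and prescribe which part an orbit visits at each of a sequence of times. Itineraries of this kind were used in \cite{ORS,OS} for sets of points whose orbits are allowed to return to a fixed bounded set. Here the orbit has to escape, so we must be able to pass through either part while staying arbitrarily close to $\Ch\setminus S$. The key step, Proposition~\ref{prop:cover}, shows that a \emph{single} iterate of $f$ maps each side of a suitable separation onto all but countably many points of $S$.

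A further difficulty is that one of the two parts might lie in the Fatou set. We deal with this by means of the following result.

\begin{theorem}\label{thm:boundary}
Let $f$ be a transcendental self-map of $S$, and let $U\subset I(f)$ be a Fatou component. If $S\setminus U$ is connected, then $\partial U\cap I(f)\ne\emptyset$.
\end{theorem}

This is known for wandering domains, with no connectivity assumption \cite{RS11,EMS}. For Baker domains of entire functions it follows from \cite[Corollary~1.1]{RS18}, which relies on \cite{BD99}. We also need it for preperiodic components and in $\C^*$.

Finally, we consider two subsets of the escaping set. When $S=\C^*$, the set $I(f)$ is divided into \emph{little escaping sets} $I_e(f)$, according to the sequence $e$ in which an orbit approaches $0$ and $\infty$. By \cite[Theorem~1.1]{EMS}, each of these is connected or has infinitely many components. The simplest is
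\[
I_\infty(f):=\{z\in\C^*: f^n(z)\to\infty\text{ as }n\to\infty\}.
\]
When $S=\C$, the \emph{fast escaping set} \cite{BH,RS12} is
\[
A(f):=\{z\in\C:\text{there is }\ell\ge0\text{ such that }|f^{n+\ell}(z)|\ge M^n(R)\text{ for all }n\ge0\},
\]
where $M(r):=\max_{|z|=r}|f(z)|$, and $R$ is such that $M(r)>r$ for $r\ge R$. This set is completely invariant and independent of $R$. Rippon and Stallard \cite{RS19} also conjectured that $A(f)$ has uncountably many components whenever it is disconnected. One example shows that Theorem~\ref{thm:main} extends to neither set.

\begin{theorem}\label{thm:example}
Let
\[
v(w):=1+\Bigl(1-\frac1{400w^2}\Bigr)\Bigl(1+\frac1w\Bigr)\cosh\sqrt w .
\]
Consider the transcendental self-map $f(w):=e^{v(w)}$ of $\C^*$ and the transcendental entire function $\tilde f(z):=v(e^z)$. Then each of $I_\infty(f)$ and $A(\tilde f)$ has countably infinitely many components.
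\end{theorem}

\begin{remark}
Thus ``infinitely many'' cannot be improved in the statement of \cite[Theorem~1.1]{EMS} about the sets $I_e(f)$. We do not decide whether it can be improved for sequences $e$ that are not eventually constant.
\end{remark}

\noindent\textbf{Structure.} Section~\ref{sec:continua} shows how to pull back unbounded continua, and Section~\ref{sec:cover} contains the covering result. Theorem~\ref{thm:boundary} is proved in Section~\ref{sec:boundary}, and Theorems~\ref{thm:main} and~\ref{thm:IJ} in Section~\ref{sec:main}. Section~\ref{sec:example}, which can be read independently, contains the proof of Theorem~\ref{thm:example}.

\medskip
\noindent\textbf{Notation.} Closures and boundaries are taken in $S$. We write $D(a,r)$ for the open disc with centre $a$ and radius $r$, and set $\D:=D(0,1)$, $\N_0:=\N\cup\{0\}$ and
\[
\Lambda:=I(f)\cap J(f).
\]
An \emph{unbounded continuum} is a closed, connected, unbounded set $X\subset S$. Its \emph{height} is $\min_{z\in X}\|z\|$.

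\section{Unbounded continua}\label{sec:continua}

In Sections~\ref{sec:continua}--\ref{sec:main}, $f$ is a transcendental self-map of $S$. We use the following standard facts; see \cite{Ber,Bha,Ere,MP}. The sets $J(f)$ and $I(f)$ are completely invariant, and $J(f)$ accumulates at each essential singularity. Both $\Lambda$ and the set of repelling periodic points are dense in $J(f)$. A Fatou component that meets $I(f)$ lies in $I(f)$, and $\|f^n\|\to\infty$ locally uniformly there. Also $I(f^p)=I(f)$ for $p\in\N$. Finally, we have the \emph{blowing-up property}: there is at most one \emph{exceptional point} in $S$, and if $K\subset S$ is a compact set not containing it and $W$ is an open set meeting $J(f)$, then $f^n(W)\supseteq K$ for all large $n$.

We begin with two familiar topological lemmas.

\begin{lemma}\label{lem:SB}
Let $Y\subset S$ be closed and $C\subset S$ be compact. Then either some unbounded continuum in $Y$ meets $C$, or there is a bounded open set $O\supseteq C$ with $\partial O\cap Y=\emptyset$.
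\end{lemma}
\begin{proof}
Suppose that every component of $Y$ that meets $C$ is compact. By the \v{S}ura-Bura theorem, a compact component of a locally compact Hausdorff space has a compact open neighbourhood. Hence $Y\cap C$ lies in a compact, relatively open subset $Y'$ of $Y$. The compact set $C\cup Y'$ is disjoint from the closed set $Y\setminus Y'$, so we can take $O$ to be a small neighbourhood of $C\cup Y'$.
\end{proof}

\begin{lemma}\label{lem:top}
Let $X$ be an unbounded continuum.
\begin{enumerate}
\item[(i)] If $f^n(z)\in X$, then $z$ lies in an unbounded continuum in $f^{-n}(X)$.
\item[(ii)] If $\rho>1$ and $X$ has height at most $\rho$, then $X$ contains an unbounded continuum of height exactly $\rho$.
\item[(iii)] Let $C$ be compact, and let $Y_0\supseteq Y_1\supseteq\cdots$ be closed sets, each containing an unbounded continuum that meets $C$. Then so does $\bigcap_N Y_N$.
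\end{enumerate}
\end{lemma}
\begin{proof}
In each case we rule out the existence of the set $O$ in Lemma~\ref{lem:SB}.

(i) Take $Y=f^{-n}(X)$ and $C=\{z\}$. Then $f^n(O)\cap X=f^n(\overline O)\cap X$ would be non-empty, compact and open in $X$.

(ii) By symmetry we may assume that $X$ accumulates at $\infty$. Take $Y=X\cap\{|z|\ge\rho\}$ and $C=\{|z|=\rho\}$. Then $Y\setminus O=(X\cap\{|z|>\rho\})\setminus\overline O$ would be a non-empty, proper, open and closed subset of $X$.

(iii) Take $Y=\bigcap_NY_N$. By compactness, $\partial O$ would be disjoint from some $Y_N$, whereas it meets every unbounded continuum that meets $C$.
\end{proof}

Part (ii) allows us to increase the height of a continuum at will; we call this \emph{truncation}. The next lemma allows us to decrease it by taking a preimage.

\begin{lemma}\label{lem:descent}
There exists $R_0>2$ such that if $X$ is an unbounded continuum of height $\rho\ge R_0$, then $f^{-1}(X)\cap\{|z|>1\}$ contains an unbounded continuum of height $\rho/2$.
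\end{lemma}
\begin{proof}
We claim that if $\rho$ is large enough, then $f(\{1\le|z|\le\rho/2\})$ meets every unbounded continuum of height $\rho$. Suppose that this fails for continua $X_k$ of heights $\rho_k\to\infty$. After passing to a subsequence and, if $S=\C^*$, possibly replacing $f$ and $X_k$ by $1/f$ and $1/X_k$, we have $X_k\subset\{|z|>1\}$. Choose $a_k,b_k\in X_k$ with $|a_k|=\rho_k$ and $|b_k|=2\rho_k$. For large $k$, the functions
\[
z\mapsto\frac{f(\rho_kz)-a_k}{b_k-a_k}
\]
omit $0$ and $1$ in $\{1/8<|z|<1/2\}$. Their maximum moduli on $\{|z|=1/4\}$ tend to infinity, because $\infty$ is an essential singularity. By Montel's theorem, they tend to infinity uniformly on this circle.

So, for large $k$, we have $|f|<\rho_k$ on the inner boundary of $A:=\{1\le|z|\le\rho_k/4\}$, and $|f|>\rho_k$ on the outer boundary. The intersection of $f(A)$ with the circle $\{|w|=\rho_k\}$ is therefore non-empty, and both open and closed in that circle. Hence $a_k\in f(A)$, and this contradiction proves the claim.

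Take $R_0$ so large that the claim holds for $\rho\ge R_0$, and that $\|f\|<R_0$ on the unit circle. By Lemma~\ref{lem:top}(i), $f^{-1}(X)$ contains an unbounded continuum meeting $\{1\le|z|\le\rho/2\}$. It avoids the unit circle, and so lies in $\{|z|>1\}$. Now truncate.
\end{proof}

We fix this value of $R_0$. Let $\X(\rho)$ denote the family of unbounded continua of height $\rho$ that are contained in $\Lambda\cap\{|z|>1\}$.

\begin{lemma}\label{lem:exist}
Suppose that $J(f)$ contains an unbounded continuum. Then $\X(\rho)\ne\emptyset$ for all $\rho\ge R_0$. If $S=\C^*$, then $\Lambda\cap\{|z|>1\}$ contains two disjoint unbounded continua.
\end{lemma}
\begin{proof}
For large $N$, truncate the given continuum to height $2^{N+1}R_0$ and apply Lemma~\ref{lem:descent} $N+1$ times. This shows that the closed set
\[
Y_N:=\{z\in J(f):|f^n(z)|\ge2^nR_0\text{ for }0\le n\le N\}
\]
contains an unbounded continuum meeting $\{|z|=R_0\}$. By Lemma~\ref{lem:top}(iii), there is $L\in\X(R_0)$ on which $f^n\to\infty$. The first statement follows by truncation.

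If $S=\C^*$, then conjugating by $1/z$ we also find an unbounded continuum in $J(f)$ on which $f^n\to0$. Truncation and Lemma~\ref{lem:descent} give such a continuum in $\{|z|>1\}$, and it is disjoint from $L$.
\end{proof}

\section{A covering property}\label{sec:cover}

The goal of this section is the following result.

\begin{proposition}\label{prop:cover}
Suppose that $\Lambda\cap\{|z|>1\}$ contains two disjoint unbounded continua. Let $H\subset S$ be such that $S\setminus H$ is connected, $\inte H$ meets $J(f)$, and $\partial H\cap\Lambda=\emptyset$. Then $S\setminus f^n(\inte H)$ is at most countable for all large $n$.
\end{proposition}

We need two lemmas. The first goes back to Heins \cite{Hei}. The version below is a special case of \cite[Theorem~1]{Bol}, which applies to functions meromorphic outside a countable compact subset of $\Ch$.

\begin{lemma}\label{lem:heins}
Let $g$ be an iterate of $f$, let $G\subset S$ be a domain, and let $V$ be a component of $g^{-1}(G)$. Then either $g:V\to G$ is proper, or $g$ takes every value in $G$, with at most two exceptions, infinitely often in $V$. In particular, $G\setminus g(V)$ has at most two points.
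\end{lemma}

\begin{lemma}\label{lem:rect}
Let $W\subset S$ be an open set that meets $J(f)$. There are arbitrarily large $r$ with the following property. For some $m\in\N$, there is a univalent map $\psi$ from a neighbourhood of the rectangle
\[
P:=\{x+iy:\log r-1\le x\le\log r,\ 0\le y\le8\pi\}
\]
into $W$ such that $f^m\circ\psi=\exp$.
\end{lemma}
\begin{proof}
Take a repelling periodic point $a\in W$, with period $p$ and multiplier $\lambda$. Its Poincar\'e function $\Phi:\C\to S$ satisfies $\Phi(0)=a$, $\Phi'(0)\ne0$ and $\Phi(\lambda w)=f^p(\Phi(w))$. The functional equation shows that $\Phi$ is transcendental.

By Wiman--Valiron theory \cite{Hay}, there are points $w_j$ and integers $\nu_j\to\infty$ such that $\Phi(w_j)\to\infty$ and $\Phi(w_je^{\tau/\nu_j})/\Phi(w_j)\to e^\tau$ locally uniformly for $\tau\in\C$. So, for large $j$, a branch of $\log\Phi$ maps a neighbourhood of $w_j$ conformally onto the disc of radius $100$ about the principal logarithm of $\Phi(w_j)$. With $r:=|\Phi(w_j)|$, this disc contains $P$, and the inverse map $\varphi$ satisfies $\Phi\circ\varphi=\exp$. Since $\Phi$ is univalent near $0$, we can take $\psi:=\Phi(\lambda^{-k}\varphi)$ and $m:=kp$ for large $k$.
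\end{proof}

In the next proof we attach preimages of an unbounded continuum to one side of $\psi(P)$ and use their cyclic order. A related device appears in the ``escape channels'' of \cite{RS19}.

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Let $L_0,L_1$ be the two continua. Apply Lemma~\ref{lem:rect} with $W=\inte H$ and with $r$ greater than both of their heights. Set
\[
g:=f^m,\quad Q:=\psi(P),\quad C:=\{|z|=r\},\quad\Delta:=\{|z|>r\}.
\]
Then $Q\subset\inte H$ is a closed Jordan domain, and $|g|<r$ in its interior. By truncation we may assume that $L_0$ and $L_1$ have height $r$.

Call a domain $G$ \emph{attached} if, for some $L\in\{L_0,L_1\}$, it is a component of $\Delta\setminus L$ and $\partial G$ meets $C\setminus L$. There are only countably many attached domains, and we claim that they cover $\Delta$. Given $b\in\Delta$, move radially inwards from $b$ until first meeting $L_0\cup L_1\cup C$. If the resulting segment, which may be a point, ends on $L_0$ or $L_1$, then add that continuum to it. We obtain a connected subset of $\overline\Delta$ that contains $b$, meets $C$, and avoids some $L\in\{L_0,L_1\}$. As $\overline\Delta\setminus L$ is locally path-connected, it contains a path from $b$ to $C$. Following this path until it first meets $C$, we see that $b$ lies in an attached domain.

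We now show that
\begin{equation}\label{eq:attached}
\text{if $G$ is attached, then some component of $g^{-1}(G)$ lies in $\inte H$.}
\end{equation}
Let $L$ be as in the definition, and choose $a\in C\cap L$ and $c\in(\partial G\cap C)\setminus L$. All points of $\Delta$ sufficiently close to $c$ belong to $G$. Since $g\circ\psi=\exp$ wraps the right-hand side of $P$ four times around $C$, there are points
\[
p_1,\ q_1,\ p_2,\ q_2,\ p_3,\ q_3,
\]
in this cyclic order on $\partial Q$, with $g(p_j)=a$ and $g(q_j)=c$. The image under $\psi$ of a short horizontal segment is an arc starting at $q_j$ and otherwise lying in a component $V_j$ of $g^{-1}(G)$.

By Lemma~\ref{lem:top}(i), each $p_j$ lies in an unbounded continuum $K_j\subset g^{-1}(L)\subset\Lambda$. As $K_j$ avoids $\partial H$, it lies in $H$. Hence
\[
K:=Q\cup K_1\cup K_2\cup K_3
\]
is a closed subset of $H$. By considering images under $g$, we see that each $K_j$ avoids $\inte Q\cup\{q_1,q_2,q_3\}$, and that each $V_j$ avoids $K$. Two of the three continua, say $K_j$ and $K_l$, accumulate at the same essential singularity $\xi$.

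Suppose that $V_j$ and $V_l$ lie in the same component of $S\setminus K$. Then there is a simple arc from $q_j$ to $q_l$ that lies in $S\setminus K$ apart from its endpoints. This is a crosscut of $\Ch\setminus Q$, and because of the cyclic order it separates $p_j$ from $p_l$ in $\Ch\setminus\inte Q$. But $K_j\cup\{\xi\}\cup K_l$ is a connected subset of $\Ch\setminus\inte Q$ that contains $p_j$ and $p_l$ and avoids the arc. This is a contradiction.

So $V_j$ and $V_l$ lie in different components of $S\setminus K$. The connected set $S\setminus H$ lies in a single component of $S\setminus K$. Therefore one of the open sets $V_j$, $V_l$ lies in $H$, which proves \eqref{eq:attached}.

By \eqref{eq:attached} and Lemma~\ref{lem:heins}, the set $Z:=\Delta\setminus g(\inte H)$ is at most countable. For $n>m$, Picard's theorem shows that $f^{n-m}(\Delta)$ omits at most one point of $S$. The result follows, since $f^n(\inte H)\supseteq f^{n-m}(\Delta)\setminus f^{n-m}(Z)$.
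\end{proof}

\section{Boundaries of escaping Fatou components}\label{sec:boundary}

In this section we prove Theorem~\ref{thm:boundary}. The boundary of an escaping wandering domain always meets $I(f)$, by \cite[Theorem~1.1]{RS11} if $S=\C$ and by \cite[Theorem~1.3]{EMS} if $S=\C^*$. So we assume that $S\setminus U$ is connected and that $f^k(U)\subset V$, where $k\in\N$ and $V\subset I(f)$ is a Fatou component of period $p$. Put $g_j:=f^{k+jp}$ for $j\in\N_0$, and note that $U$ is a component of $g_j^{-1}(V)$.

\begin{lemma}\label{lem:degree}
Each map $g_j:U\to V$ is proper, and has degree at most two.
\end{lemma}
\begin{proof}
Write $g=g_j$. By Lemma~\ref{lem:heins}, it is enough to show that no $c\in V$ has three distinct preimages in $U$. Suppose otherwise. After moving $c$ slightly, we may assume that it is not a critical value, so we have three germs of $g^{-1}$ at $c$ with values in $U$.

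Join $c$ to $f^p(c)$ by a path in $V$. Its successive images under $f^p$ form a path in $V$ tending to an essential singularity, which by symmetry we take to be $\infty$. Hence there is a simple, locally finite polygonal path $\gamma\subset V$ from $c$ to $\infty$. These properties persist if the vertices are moved by sufficiently small amounts, depending on the vertex.

The Gross star theorem \cite[Chapter~XI]{Nev} states that a germ of the inverse of an entire function can be continued analytically along almost every ray from its centre. We apply it to $g$ if $S=\C$, and to $g\circ\exp$ if $S=\C^*$. Adjusting the vertices after $c$ one at a time, we can thus arrange that all three germs continue along the whole of $\gamma$. This gives three pairwise disjoint simple paths in $U$, each mapped onto $\gamma$ and each tending to an essential singularity.

Two of these paths tend to the same singularity $\xi$. Join them by an arc $\alpha\subset U$ that meets them only at its endpoints. Then $\alpha$, the tails of the two paths and $\xi$ form a Jordan curve $\sigma\subset U\cup\{\xi\}$. Since $S\setminus U$ is connected, one of the components $D$ of $\Ch\setminus\sigma$ satisfies $D\cap S\subset U$.

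By the Schoenflies theorem, there is an open punctured neighbourhood $N\subset S$ of $\infty$, disjoint from $g(\alpha)$, such that $G:=N\setminus\gamma$ is a domain. The open set $D\cap g^{-1}(N)$ is non-empty, because the tails lie on the boundary of $D$. Its image is open and so is not contained in $\gamma$. Thus $D$ meets $g^{-1}(G)$. On the other hand, $g(\sigma\setminus\{\xi\})\subset\gamma\cup g(\alpha)$ is disjoint from $G$. Hence a whole component of $g^{-1}(G)$ lies in $D\cap S\subset U$. By Lemma~\ref{lem:heins}, all but at most two points of $G$ lie in $V$. This is impossible, as $G$ contains the infinite set $N\cap J(f)$.
\end{proof}

We finish with a length--area argument, which is a simple variant of the treatment of univalent Baker domains in \cite{RS18}.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
The set $\Ch\setminus U$ is the closure of $S\setminus U$ in $\Ch$, so $U$ is simply connected. Hence so is its proper image $V$. Since $g_j=f^{jp}\circ g_0$ has degree at most two on $U$ for every $j$, the map $f^p:V\to V$ is a conformal automorphism.

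Let $\phi:\D\to U$ and $\chi:V\to\D$ be conformal maps, and put $h_j:=g_j\circ\phi$. Then $\chi\circ h_j=T^j\circ B$, where $B$ is a finite Blaschke product and $T$ is an automorphism of $\D$ with no fixed point in $\D$. Choose $\theta_0$ such that $B(e^{i\theta_0})$ is not fixed by $T$. This point has a neighbourhood whose images under the iterates of $T$ are pairwise disjoint. Also, $B$ has no critical points on the unit circle. So there is a set
\[
\Omega=\{te^{i\theta}:t_0\le t<1,\ |\theta-\theta_0|\le\delta\},\quad\text{where }\tfrac12<t_0<1\text{ and }\delta>0,
\]
on which the maps $h_j$ are injective and have pairwise disjoint images.

Let $\ell_j(\theta)$ be the spherical length of the curve $h_j(te^{i\theta})$, $t_0\le t<1$. By the Cauchy--Schwarz inequality,
\[
\sum_{j\ge0}\int_{\theta_0-\delta}^{\theta_0+\delta}\ell_j(\theta)^2\,d\theta\le\sum_{j\ge0}\operatorname{area}h_j(\Omega)<\infty,
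\]
where the area is spherical. Hence $\ell_j(\theta)\to0$ for almost every $\theta$ in this interval. By the theorems of Fatou and of F.~and M.~Riesz, we can choose such a $\theta$ for which $\phi$ has a radial limit $\zeta\in S$ at $e^{i\theta}$. Then $\zeta\in\partial U$, and the spherical distance from $g_j(\zeta)$ to $g_j(\phi(t_0e^{i\theta}))$ is at most $\ell_j(\theta)$. Since $\phi(t_0e^{i\theta})\in I(f)$, it follows that $\|g_j(\zeta)\|\to\infty$. Thus $\zeta\in I(f)$.
\end{proof}

\section{Connectivity of the escaping set}\label{sec:main}

We deduce Theorems~\ref{thm:main} and~\ref{thm:IJ} from a more general statement.

\begin{theorem}\label{thm:general}
Suppose that $J(f)$ contains an unbounded continuum, and that $\Lambda\subset E\subset S$ and $f(E)\subset E$. Suppose also that there is a closed set $\Gamma\subset S\setminus E$ such that at least two components of $S\setminus\Gamma$ meet $J(f)$. Then every open set $W$ that meets $J(f)$ meets $2^{\aleph_0}$ unbounded continua in $\Lambda$, no two of which lie in the same component of $E$. On each of them, $\|f^n\|\to\infty$ uniformly.
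\end{theorem}
\begin{proof}
Let $U_0,U_1$ be distinct components of $S\setminus\Gamma$ that meet $J(f)$. Let $H_0$ be the component of $S\setminus\overline{U_1}$ containing $U_0$, and let $H_1:=S\setminus H_0$. The set $H_1$ is the union of $\overline{U_1}$ with the other components of $S\setminus\overline{U_1}$, so it is connected. Thus $H_0$ and $H_1$ are both connected, their interiors meet $J(f)$, and $\partial H_0=\partial H_1\subset\Gamma$. In particular, every connected subset of $E$ lies in $\inte H_0$ or in $\inte H_1$.

The set $\Lambda\cap\{|z|>1\}$ contains two disjoint unbounded continua. For $S=\C^*$ this is part of Lemma~\ref{lem:exist}. For $S=\C$, that lemma, the blowing-up property and Lemma~\ref{lem:top}(i) give, for each $i\in\{0,1\}$, an unbounded continuum in $\Lambda$ that meets $\inte H_i$ and hence lies in it; we then truncate these.

Proposition~\ref{prop:cover} therefore applies to both $H_0$ and $H_1$. So there are $m\in\N$ and radii $R_0\le\rho_0<\rho_1<\cdots$, tending to infinity, such that
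\[
C_k:=\{|z|=\rho_k\}\subset f^m(\inte H_0)\cap f^m(\inte H_1),\quad\text{for }k\in\N_0.
\]
We may assume that $C_0$ contains no exceptional point. Since $f^m$ is open and $C_{k+1}$ is compact, there is $t_k\in\N$ such that
\begin{equation}\label{eq:tk}
C_{k+1}\subset f^m\bigl(\{z\in\inte H_i:\|z\|<2^{t_k}\rho_k\}\bigr),\quad\text{for }i\in\{0,1\}.
\end{equation}

We claim that for every $X\in\X(\rho_{k+1})$ and $i\in\{0,1\}$, there is $X'\in\X(\rho_k)$ with
\begin{equation}\label{eq:step}
\|f^n\|\ge\rho_k\text{ on }X'\text{ for }0\le n\le t_k,\quad f^{t_k}(X')\subset H_i,\quad f^{t_k+m}(X')\subset X.
\end{equation}
Indeed, $X$ meets $C_{k+1}$. By \eqref{eq:tk} and Lemma~\ref{lem:top}(i), $f^{-m}(X)$ contains an unbounded continuum of height less than $2^{t_k}\rho_k$ that meets $\inte H_i$. Being a connected subset of $\Lambda$, it lies in $H_i$. Truncate it to height $2^{t_k}\rho_k$, and then apply Lemma~\ref{lem:descent} $t_k$ times to obtain $X'$.

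Put $N_0:=0$, $n_k:=N_k+t_k$ and $N_{k+1}:=n_k+m$. Fix a sequence $s=(s_k)\in\{0,1\}^{\N_0}$. For $l\in\N_0$, let $Y_l$ be the closed set of points $z\in J(f)$ such that
\begin{equation}\label{eq:Y}
\|f^n(z)\|\ge\rho_k\text{ for }N_k\le n\le n_k,\quad\text{and}\quad f^{n_k}(z)\in\overline{H_{s_k}},
\end{equation}
for all $k\le l$. Start with any member of $\X(\rho_{l+1})$, which exists by Lemma~\ref{lem:exist}, and apply \eqref{eq:step} with $i=s_k$ for $k=l,l-1,\dots,0$. This shows that $Y_l$ contains an unbounded continuum meeting $C_0$. By Lemma~\ref{lem:top}(iii), there is an unbounded continuum $X_s\subset J(f)$ that meets $C_0$ and on which \eqref{eq:Y} holds for every $k$.

If $z\in X_s$ and $n\ge N_k$, then $\|f^{n+j}(z)\|\ge\rho_k$ for some $0\le j\le m$. The maps $f,\dots,f^m$ send bounded sets to bounded sets, and $m$ does not depend on $k$. Hence $\|f^n\|\to\infty$ uniformly on $X_s$. In particular $X_s\subset\Lambda$, and so $f^{n_k}(X_s)\subset\inte H_{s_k}$ for all $k$.

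Finally, choose $q$ with $f^q(W)\supseteq C_0$. By Lemma~\ref{lem:top}(i), there is an unbounded continuum $X_s'\subset f^{-q}(X_s)$ that meets $W$. Suppose that $X'_s$ and $X'_{s^*}$ lie in the same component $E'$ of $E$. For each $k$, the connected set $f^{q+n_k}(E')\subset E$ meets only one of $H_0$ and $H_1$, so $s_k=s^*_k$. Thus $s=s^*$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IJ}]
Under these hypotheses, $J(f)\cup(\Ch\setminus S)$ has at most two components, by \cite{Kis} if $S=\C$ and by \cite[Section~3]{BD98} if $S=\C^*$. It follows that $J(f)$ contains an unbounded continuum. Otherwise, by Lemma~\ref{lem:SB}, we could exhaust $S$ by bounded open sets whose boundaries avoid $J(f)$, and there would be infinitely many components.

If $\Lambda$ is disconnected, then it is covered by two disjoint open sets $O_0,O_1$, each of which meets it. Apply Theorem~\ref{thm:general} with $E=\Lambda$ and $\Gamma=S\setminus(O_0\cup O_1)$.
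\end{proof}

In the next proof, Theorem~\ref{thm:boundary} is used in the same way as the corresponding result in the proof of \cite[Theorem~1.2]{RS18}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $I(f)$ is disconnected. If $S=\C$, then $f$ has no multiply connected Fatou components, by \cite[Theorem~2]{RS05}. So, in either setting, $J(f)$ contains an unbounded continuum, as above. It remains to find a set $\Gamma$ as in Theorem~\ref{thm:general} for $E=I(f)$.

Cover $I(f)$ by two disjoint open sets $O_0,O_1$, each of which meets it. If both meet $J(f)$, then we take $\Gamma=S\setminus(O_0\cup O_1)$.

Otherwise, say $O_0\subset F(f)$. Let $U$ be a Fatou component that meets $O_0\cap I(f)$. Then $U$ is a connected subset of $I(f)$, so $U\subset O_0$. The set $\partial U\subset J(f)\cap\overline{O_0}$ meets neither $O_0$ nor $O_1$, so $\partial U\cap I(f)=\emptyset$. By Theorem~\ref{thm:boundary}, $S\setminus U$ is the union of two disjoint non-empty closed sets $Z_0$ and $Z_1$. Each of them meets $\partial U$, as $S$ is connected. So $Z_i\cap J(f)$ is non-empty and open in $J(f)$, and hence contains a point $z_i\in\Lambda$. The component of $S\setminus\partial U$ containing $z_i$ is disjoint from $U$, and therefore lies in $Z_i$. Thus we can take $\Gamma=\partial U$.
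\end{proof}

\section{An example with countably many components}\label{sec:example}

In this section $v$, $f$ and $\tilde f$ are as in Theorem~\ref{thm:example}, and $\eps:=1/20$. Note that $\exp\circ\tilde f=f\circ\exp$, so
\[
E^+:=\{z\in\C:\re\tilde f^n(z)\to+\infty\}=\exp^{-1}(I_\infty(f)).
\]
The idea is to build a large connected set from preimages of a real ray, as is done for $\cosh^2z$ in \cite{RS12} and in \cite[Section~4]{EMS}. However, one critical value of $v$ is placed so as to cut off a domain attached to the origin.

The function $v$ has a pole at $0$. It has no finite asymptotic values, because $\cosh$ has none and the rational factor tends to $1$ at $\infty$. The solutions of $v(w)=1$ are $\pm\eps$, $-1$ and $-a_k$, where $a_k:=(k-\frac12)^2\pi^2$ for $k\in\N$. Directly from the formula,
\begin{equation}\label{eq:v}
0\le v\le2\text{ on }(-\infty,-1],\qquad v\ge1\text{ on }[\eps,\infty),\qquad v(-1/10)<-5.
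\end{equation}

\begin{lemma}\label{lem:v}
The function $v$ has the following properties.
\begin{enumerate}
\item[(i)] Its critical points are real, and its critical values form a bounded subset of $\R$. It maps $[-\eps,0)$ onto $[1,\infty)$ without critical points.
\item[(ii)] There is a Jordan curve $\sigma$ that surrounds $0$ and meets both $(-\infty,-1]$ and $[\eps,\infty)$, such that $v(\sigma)\subset[1,\infty)$.
\item[(iii)] There is a simply connected domain $D\subset\C^*$, containing $-\eps$ but not $-1$, whose boundary in $\C^*$ is mapped by $v$ into $(-\infty,-5]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $v-1$ is the locally uniform limit in $\C^*$ of
\[
u_N(w):=\frac{(w^2-\eps^2)(w+1)}{w^3}\prod_{k=1}^N\Bigl(1+\frac w{a_k}\Bigr).
\]
The rational function $u_N'/u_N$ has $N+4$ simple poles and vanishes at $\infty$, so it has at most $N+3$ zeros in $\C$. By Rolle's theorem, it has one in each of the $N+1$ gaps between consecutive negative zeros of $u_N$. It has two more in $(\eps,\infty)$, because $u_N(\eps)=0$, $u_N(1/10)>8$, $u_N(1)<4$ and $u_N(x)\to\infty$ as $x\to+\infty$. This accounts for all its zeros.

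The same reasoning gives critical points of $v$ in the corresponding intervals. By Hurwitz's theorem they are simple, and there are no others. So the critical points of $v$ are a sequence in $(-\infty,-1)$, a local minimum $c_1\in(-1,-\eps)$, and a local maximum $c_2$ and local minimum $c_3$ with $\eps<c_2<c_3$. We have $v(c_1)<-5$ and $1<v(c_3)<v(c_2)$. Part (i) now follows from \eqref{eq:v} and the fact that $v(x)\to+\infty$ as $x\to0^-$.

From each of $c_1$ and $c_3$, a curve on which $v$ is real and strictly decreasing enters the upper half-plane. There are no non-real critical points and no finite asymptotic values. Hence each curve can be continued until either it returns to $\R\setminus\{0\}$, necessarily at a critical point, or $v\to-\infty$ along it. In the latter case it tends to $0$ or $\infty$.

All solutions of $v(w)=1$ are real, so the curve from $c_3$ returns at a critical point $c$ with $1\le v(c)<v(c_3)$. Thus $c<-1$. This curve and its reflection in $\R$ form the Jordan curve $\sigma$ in (ii).

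The curve from $c_1$ cannot return, as $v(c_1)$ is the least critical value. It starts inside $\sigma$ and cannot meet $\sigma$, so it tends to $0$. Together with its reflection and the origin, it bounds a Jordan domain $D$ with $D\cap\R=(c_1,0)$. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:rates}
We have $[0,\infty)\subset A(\tilde f)\subset E^+$ and $(-\infty,-5]\cap E^+=\emptyset$.
\end{lemma}
\begin{proof}
For $x\le-5$ we have $\tilde f(x)\le2-e^{-2x}/400\le x-1$, which gives the last statement. For $x\ge0$ we have $\tilde f(x)\ge1+\frac{399}{400}(1+e^x/2)\ge x+1$. Moreover,
\begin{equation}\label{eq:bound}
|\tilde f(z)|\le1+(1+e^{-\re z})^3\cosh\bigl(e^{(\re z)/2}\bigr),\quad\text{for }z\in\C.
\end{equation}
Writing $M$ for the maximum modulus of $\tilde f$, we deduce that, for large $r$,
\begin{equation}\label{eq:M}
\tfrac13\exp(e^{r/2})\le\tilde f(r)\le M(r)\le5\exp(e^{r/2}).
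\end{equation}
Hence $\tilde f(r+1)\ge M(r)+1$ for large $r$. So if $R$ is large and $x\ge R+1$, then $\tilde f^n(x)\ge M^n(R)+1$ for all $n$. It follows that $[0,\infty)\subset A(\tilde f)$.

Now let $z\notin E^+$. Then there is $C$ such that the number $k_n$ of indices $0\le j<n$ with $\re\tilde f^j(z)\le C$ tends to infinity. Put $\mu(t):=e^{t/5}$. By \eqref{eq:bound} and \eqref{eq:M}, we can choose $R\ge25|z|$ so large that, for $t\ge R$,
\[
t<\mu(t),\qquad\mu^2(t)\le M(t),\qquad M(t/25)\le\mu^2(t)/25,
\]
and also $|\tilde f(\zeta)|\le\mu(t)/25$ whenever $|\zeta|\le t/25$ and $\re\zeta\le C$. By induction, $|\tilde f^n(z)|\le\mu^{2n-k_n}(R)/25$. So, for each $\ell$ and all large $n$,
\[
|\tilde f^n(z)|<\mu^{2(n-\ell)}(R)\le M^{n-\ell}(R).
\]
Thus $z\notin A(\tilde f)$.
\end{proof}

\begin{proposition}\label{prop:countable}
Let $E$ be completely invariant under $\tilde f$ and symmetric in $\R$, and suppose that $[0,\infty)\subset E\subset E^+$. Then $E$ has countably infinitely many components.
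\end{proposition}
\begin{proof}
The set $\exp^{-1}(D)$ has infinitely many components. Each contains a logarithm of $-\eps$, which is mapped to $1$ and so lies in $E$. Their boundaries are mapped into $(-\infty,-5]$, and so avoid $E$. Hence $E$ has infinitely many components.

By Lemma~\ref{lem:v}(ii), the set
\[
B_0:=\exp^{-1}\bigl((-\infty,-1]\cup\sigma\cup[\eps,\infty)\bigr)
\]
is connected. By \eqref{eq:v} it is mapped into $[0,\infty)$, so it lies in a component $B$ of $E$. Note that $B_0\supseteq[0,\infty)+i\pi\Z$; in particular $1\in B$, and $B$ is symmetric in $\R$. We show that each set $\tilde f^{-n}(B)$ is covered by countably many connected subsets of $E$, and then that these sets exhaust $E$.

Like $v$, the function $\tilde f$ has no finite asymptotic values, and its critical values are those of $v$. So $\tilde f^{-1}$ has countably many univalent branches on each of the upper and lower half-planes. Every such branch $\psi$ extends continuously to the closed half-plane $\Pi$. Indeed, its cluster set at $x\in\R$ is a connected subset of the countable set $\tilde f^{-1}(x)\cup\{\infty\}$, and it is not $\{\infty\}$ because $x$ is not an asymptotic value. Every $z\in\C$ equals $\psi(\tilde f(z))$ for one of these extended branches.

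Suppose that $X\subset E$ is connected. Its images $X^\pm$ under the folding maps $x+iy\mapsto x\pm i|y|$ are connected subsets of $E$. So $\tilde f^{-1}(X)$ is covered by the countably many connected sets $\psi(X^\pm)\subset E$. By induction, each $\tilde f^{-n}(B)$ is covered by countably many connected subsets of $E$.

Choose $R$ greater than the modulus of every critical value, and greater than the maximum of the periodic function $|\tilde f|$ on $i\R$. We claim that
\begin{equation}\label{eq:B}
\text{if }\re z>0,\ |\tilde f(z)|>R\text{ and }\tilde f(z)\in B,\text{ then }z\in B.
\end{equation}
Write $z=\psi(\tilde f(z))$ with $\psi:\Pi\to\C$ as above. Then $\re\psi$ does not vanish on the connected set $\Pi\cap\{|w|>R\}$, so it is positive there. If $e^{\psi(1)}=-\eps$, then Lemma~\ref{lem:v}(i) would give $e^{\psi(x)}\in[-\eps,0)$, and so $\re\psi(x)<0$, for all $x\ge1$. Hence $e^{\psi(1)}$ is one of the other solutions of $v(w)=1$, and therefore $\psi(1)\in B_0$. The set $B\cap\Pi$ is connected, being the image of $B$ under a folding map. So $\psi(B\cap\Pi)$ is a connected subset of $E$ that contains $\psi(1)$ and $z$. This proves \eqref{eq:B}.

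Finally, let $z\in E$ and $z_n:=\tilde f^n(z)$. Choose $N$ such that $\re z_n\ge R+100$ for $n\ge N$. For these $n$ we have $d_n:=\operatorname{dist}(z_n,B)\le\pi/2$, and there is a branch $\chi$ of $\tilde f^{-1}$ on $D(z_{n+1},100)$ with $\chi(z_{n+1})=z_n$. Since $\tilde f$ has period $2\pi i$, the image of $\chi$ contains no disc of radius greater than $\pi$. By the Koebe quarter theorem, $|\chi'|\le4\pi/98<1/2$ on $D(z_{n+1},2)$. By \eqref{eq:B}, $\chi$ maps $B\cap D(z_{n+1},2)$ into $B$. Hence $d_n\le d_{n+1}/2$ for all $n\ge N$, and so $d_N=0$. As $B$ is closed in $E$, we conclude that $z_N\in B$. Thus $E=\bigcup_n\tilde f^{-n}(B)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Lemma~\ref{lem:rates}, Proposition~\ref{prop:countable} applies to both $A(\tilde f)$ and $E^+$. This proves the statement about $A(\tilde f)$, and shows that $I_\infty(f)=\exp(E^+)$ has at most countably many components. The points $-\eps$ and $-1$ lie in $I_\infty(f)$, and they are separated in $\C^*$ by $\partial D$, which avoids $I_\infty(f)$. So $I_\infty(f)$ is disconnected, and by \cite[Theorem~1.1]{EMS} it has infinitely many components.
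\end{proof}

\end{document}
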